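\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MMLE}{\hat\mu^{\mathrm{MLE}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the decision-theoretic\\ law of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirichenko and Gr\"unwald showed that when an adversary chooses the sample size, the minimax rate for estimating a Gaussian mean under squared error is $n^{-1}\log\log n$. We give a short and elementary proof of their theorem. The lower bound, which is the hard part, follows from one sequence of disjoint events, the Cauchy--Schwarz inequality and the divergence of the harmonic series. It needs no prior, no reduction to testing and no appeal to the classical law of the iterated logarithm. The upper bound follows from Doob's maximal inequality. After a change of scale, both arguments apply to exponential families.
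\end{abstract}

\section{Introduction}

With a sample size $n$ chosen beforehand, a Gaussian mean can be estimated with squared error of order $n^{-1}$. \citet{KG} asked what can be guaranteed if the sample size is picked by an adversary, who either applies a stopping rule or inspects the entire data sequence. Their main result (Theorem~3.2 of their paper) is that in both cases the best possible rate is $n^{-1}\log\log n$, and that the sample mean attains it. They call this a decision-theoretic law of the iterated logarithm. Here we give a new proof.

\smallskip
\noindent{\bf Motivation.}
The classical law of the iterated logarithm describes the sample mean, whereas the lower bound has to cover every estimator. The original proof bridges this gap in several stages. It transfers the classical law to a posterior mean, separates the estimators that stay near this posterior mean from those that do not, constructs a density for the stopped sample, and bounds a Bayes risk. It depends on the Gaussian model, and the lower bound for other exponential families was left as a conjecture.

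A second route is provided by \citet{DH}, who prove an iterated-logarithm lower bound for confidence sequences in general models. Markov's inequality turns their result into a bound at stopping times (see Section~\ref{sec:discussion}). They index a Cantor set of parameters by binary sequences and reduce estimation to a sequence of tests. They then bound the conditional error of each test, using Le Cam's method, the Bretagnolle--Huber inequality and a bound on conditional Kullback--Leibler divergences, and add up the errors by induction. This is the simplest earlier route to the lower bound that we know of.

\smallskip
\noindent{\bf Results.}
We prove the full theorem (Theorem~\ref{thm:main}) with none of this machinery. The idea for the lower bound is as follows. Consider the means $2^{-k}$ and the checkpoints $n_k\approx4^k\log k$. An estimator that is accurate for the mean $2^{-k}$ is close to $2^{-k}$ at time $n_k$, and is well below $2^{-j}$ at each earlier checkpoint $n_j$. No data sequence can make this true for two different $k$. However, if it is likely under the mean $2^{-k}$, then it still has probability at least of order $1/k$ under the mean zero. Since $\sum1/k=\infty$, it cannot be likely for all $k$. The same proof covers exponential families (Corollary~\ref{cor:exp}).

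Moving disjoint events, one per geometric scale, to a common reference distribution is not our idea. \citet{CL} used it to simplify the lower bound of \citet{Farrell} on the expected sample size of a sequential test; see \citet{ARR} for a general version of that bound. What we add is a choice of events for the estimation problem. They are disjoint whatever the estimator does, and their complements directly supply the adversary's stopping rule.

For the upper bound, \citet{KG} combine a mixture supermartingale with results of \citet{SSVV}. We use instead the classical argument over dyadic blocks, which also underlies the time-uniform bounds of \citet{DR} and \citet{HRMS}. Moment bounds of this kind go back to \citet{Siegmund}, and we claim no novelty for this half.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:discussion} comments on their scope, and Section~\ref{sec:proofs} contains the proofs.

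\section{Basic definitions}
\label{sec:def}

\subsection{Background; notation}

Under $\PP_\mu$, with expectation $\EE_\mu$, the observations $X_1,X_2,\dots$ are independent and $\mathcal N(\mu,1)$-distributed. Put $\FF_n=\sigma(X_1,\dots,X_n)$ and let $\TT$ be the set of almost surely finite stopping times for this filtration. An {\em estimator} $\hat\mu$ is a sequence of real $\FF_n$-measurable random variables $\hat\mu_n$. The maximum likelihood estimator is $\MMLE_n=n^{-1}\sum_{i\le n}X_i$.

We quote one result from martingale theory, {\em Doob's maximal inequality}: a nonnegative submartingale $Z_1,\dots,Z_N$ satisfies $\PP[\max_{n\le N}Z_n\ge x]\le\EE[Z_N]/x$ for all $x>0$ \citep[see e.g.][]{Kallenberg}.

\subsection{Time-robust risk}

For a candidate rate $g:\NN\to(0,\infty)$, the {\em weakly adversarial risk} of $\hat\mu$ is
\[
R(\hat\mu,g)=\sup_{\mu\in\RR}\,\sup_{\tau\in\TT}\,\EE_\mu\left[\frac{(\hat\mu_\tau-\mu)^2}{g(\tau)}\right].
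\]
As in \citet{KG}, the stopping time may thus depend on $\mu$. The {\em strongly adversarial risk} has a supremum over all $n$ inside the expectation instead, and is at least as large. The rate of interest is
\[
f(1)=f(2)=1,\qquad f(n)=n^{-1}\log\log n\quad(n\ge3).
\]

\section{Main results}
\label{sec:main}

\subsection{The Gaussian location family}

\begin{thm}
\label{thm:main}
In the Gaussian location family the following hold.
\begin{enumerate}[(i)]
\item {\it Upper bound.} There is a finite constant $C$ such that for all $\mu\in\RR$,
\[
\EE_\mu\left[\sup_{n\in\NN}\frac{(\MMLE_n-\mu)^2}{f(n)}\right]\le C.
\]
\item {\it Lower bound.} For every estimator $\hat\mu$ and every $g:\NN\to(0,\infty)$,
\begin{equation}
\label{eq:lower}
R(\hat\mu,g)\ge\frac1{16}\,\liminf_{n\to\infty}\frac{f(n)}{g(n)}.
\end{equation}
In particular, $R(\hat\mu,f)\ge1/16$, and $R(\hat\mu,g)=\infty$ whenever $f(n)/g(n)\to\infty$.
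\end{enumerate}
\end{thm}

\begin{rem}
Part (i) and the last sentence of part (ii) together give Theorem~3.2 of \citet{KG}. Their assumption that $g$ is non-increasing is not needed. Our proof of (ii) uses only bounded stopping times and means in $[0,1]$.
\end{rem}

\subsection{Exponential families}

Each half of the proof uses a single inequality for the Gaussian distribution, and both inequalities hold locally in exponential families. Consider a minimal family with densities $\exp(\theta^T\phi(x)-\psi(\theta))$ relative to some base measure, where $\theta$ ranges over the nonempty interior $\Theta\subseteq\RR^d$ of the natural parameter space. Then $\psi$ is smooth on $\Theta$, and the mean map $\theta\mapsto\nabla\psi(\theta)=\EE_\theta[\phi(X_1)]$ is a diffeomorphism onto an open set $M^\circ$ \citep{Brown}. We index the family by the mean $\mu$, write $\theta(\mu)$ for the inverse map, and let estimators take values in $\RR^d$. The average $\bar\phi_n=n^{-1}\sum_{i\le n}\phi(X_i)$ is the maximum likelihood estimator whenever it lies in $M^\circ$.

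\begin{cor}
\label{cor:exp}
Let $M\subseteq M^\circ$.
\begin{enumerate}[(i)]
\item Suppose that for some $\sigma,\delta>0$,
\begin{equation}
\label{eq:subexp}
\EE_\mu\big[e^{\eta^T(\phi(X_1)-\mu)}\big]\le e^{\sigma\|\eta\|^2/2}\qquad\text{for all $\mu\in M$ and $\|\eta\|^2\le\delta$.}
\end{equation}
Then $\sup_{\mu\in M}\EE_\mu\big[\sup_n\|\bar\phi_n-\mu\|^2/f(n)\big]<\infty$.
\item Suppose that $M$ has nonempty interior. Then there is $c>0$ such that for every estimator $\hat\mu$ and every $g:\NN\to(0,\infty)$,
\[
\sup_{\mu\in M}\,\sup_{\tau\in\TT}\,\EE_\mu\left[\frac{\|\hat\mu_\tau-\mu\|^2}{g(\tau)}\right]\ge c\,\liminf_{n\to\infty}\frac{f(n)}{g(n)}.
\]
\end{enumerate}
Both parts apply if $M$ is compact and has nonempty interior.
\end{cor}

Part (i) is the general upper bound of \citet{KG}, and part (ii) is the extension that they conjectured.

\section{Discussion}
\label{sec:discussion}

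The two halves of the theorem come from the same series. There are about $k\approx\log n$ dyadic scales up to time $n$, and a squared error of order $s\,n^{-1}\log k$ at the $k$-th scale is associated with a probability of order $k^{-s}$. The upper bound uses that $\sum k^{-s}$ converges for large $s$, and the lower bound that it diverges for $s=1$. We have not tried to optimize the constants.

Our contribution is the proof. Up to constants, the lower bounds can also be deduced from \citet{DH}, as follows. Suppose $R(\hat\mu,g)<B<\infty$. Stop at the first $n\le N$ with $(\hat\mu_n-\mu)^2>2Bg(n)$, or at $N$ if there is none. Markov's inequality and $N\to\infty$ show that the intervals $\hat\mu_n\pm\sqrt{2Bg(n)}$ cover $\mu$ at all times with probability at least $1/2$, and their bound applies to such intervals.

In the other direction, our argument gives a bound for confidence sequences at no extra cost. Suppose that for some $p>0$ and every $\mu$, the intervals $\hat\mu_n\pm r(n)$ cover $\mu$ at all times with probability at least $p$. In the notation of Section~\ref{sec:lower}, inequality \eqref{eq:key} then forces $r(n_j)\ge\mu_j/4$ for infinitely many $j$. Hence $\limsup_n r(n)^2/f(n)\ge1/16$.

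\section{Proofs}
\label{sec:proofs}

\subsection{Proof of {\it (i)} in Theorem \ref{thm:main}}
\label{sec:upper}

Let $Y_i=X_i-\mu$ and $S_n=Y_1+\dots+Y_n$. We use only that the $Y_i$ are i.i.d.\ with mean zero and
\begin{equation}
\label{eq:mgf}
\EE_\mu[e^{\lambda Y_1}]\le e^{\lambda^2/2}\qquad\text{for }|\lambda|\le1.
\end{equation}
Define
\[
V_k=\max_{n\le2^k}\frac{|S_n|}{\sqrt{2^k\log k}}\quad(k\ge2),\qquad V=\sup_{k\ge2}V_k .
\]
Take $\lambda=\sqrt{2^{-k}\log k}\le1$. By Jensen's inequality, $e^{\lambda S_n}$ and $e^{-\lambda S_n}$ are submartingales, so Doob's inequality and \eqref{eq:mgf} give
\[
\PP_\mu[V_k\ge t]=\PP_\mu\Big[\max_{n\le2^k}e^{\lambda|S_n|}\ge k^t\Big]\le2k^{-t}e^{2^k\lambda^2/2}=2k^{1/2-t}.
\]
For $t\ge3$, summing over $k$ yields $\PP_\mu[V>t]\le2\cdot2^{3-t}\sum_{k\ge2}k^{-5/2}\le2^{3-t}$. Hence $\EE_\mu[V^2]$ is bounded by an absolute constant.

Given $n$, let $k\ge2$ be the least integer with $2^k\ge n$. Then
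\[
\frac{(\MMLE_n-\mu)^2}{f(n)}=\frac{S_n^2}{n^2f(n)}\le\frac{2^k\log k}{n^2f(n)}\,V^2 .
\]
The coefficient of $V^2$ is bounded in $n$, because $2^k\le4n$ and $\log k/\log\log n\to1$. Taking the supremum over $n$ and then the expectation proves (i). \qed

\subsection{Proof of {\it (ii)} in Theorem \ref{thm:main}}
\label{sec:lower}

The likelihood ratio $L=\exp(\mu\sum_{i\le n}X_i-n\mu^2/2)$ of $\PP_\mu$ to $\PP_0$ on $\FF_n$ satisfies $\EE_0[L^2]=e^{n\mu^2}$. The Cauchy--Schwarz inequality therefore gives the standard bound
\begin{equation}
\label{eq:cs}
\PP_\mu[A]^2=\EE_0[L\mathbf 1_A]^2\le e^{n\mu^2}\,\PP_0[A]\qquad\text{for }A\in\FF_n .
\end{equation}
This is the only property of the model that we use, and we need it only for $\mu\in[0,1]$.

For $k\ge2$ let
\[
\mu_k=2^{-k},\qquad n_k=\lfloor4^k\log k\rfloor .
\]
The $n_k$ are increasing and $e^{n_k\mu_k^2}\le k$. Since $\log\log n_k/\log k\to1$, we also have $f(n_k)/\mu_k^2\to1$.

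\smallskip
\noindent{\bf The disjoint events.}
Fix $m\ge2$, and for $k\ge m$ define
\[
A_k=\big\{\,|\hat\mu_{n_j}-\mu_k|<\mu_j/4\ \text{ for all }j=m,\dots,k\,\big\}\in\FF_{n_k}.
\]
These events are disjoint. Indeed, if $m\le j<k$, then $\hat\mu_{n_j}>3\mu_j/4$ on $A_j$, whereas $\hat\mu_{n_j}<\mu_k+\mu_j/4\le3\mu_j/4$ on $A_k$. So \eqref{eq:cs} gives
\begin{equation}
\label{eq:key}
\sum_{k\ge m}\frac{\PP_{\mu_k}[A_k]^2}{k}\le\sum_{k\ge m}\PP_0[A_k]\le1 .
\end{equation}
The harmonic series diverges, and therefore $\inf_{k\ge m}\PP_{\mu_k}[A_k]=0$.

\smallskip
\noindent{\bf The stopping time.}
Let $\tau_k$ be the first of the times $n_j$, $m\le j\le k$, at which $|\hat\mu_{n_j}-\mu_k|\ge\mu_j/4$, and let $\tau_k=n_k$ if there is none. This is a bounded stopping time. Outside $A_k$ such a time $n_j$ exists, so
\[
R(\hat\mu,g)\ge\EE_{\mu_k}\left[\frac{(\hat\mu_{\tau_k}-\mu_k)^2}{g(\tau_k)}\right]\ge\big(1-\PP_{\mu_k}[A_k]\big)\,\inf_{j\ge m}\frac{\mu_j^2}{16\,g(n_j)} .
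\]
Taking the supremum over $k\ge m$ removes the factor $1-\PP_{\mu_k}[A_k]$. Letting $m\to\infty$ and using $f(n_j)/\mu_j^2\to1$ then gives \eqref{eq:lower}. \qed

\subsection{Proof of Corollary \ref{cor:exp}}

(i) Let $a=\min\{\sqrt\delta,1/\sqrt\sigma\}$. By \eqref{eq:subexp}, each coordinate of $a(\phi(X_i)-\mu)$ satisfies \eqref{eq:mgf}. Applying Section~\ref{sec:upper} to each coordinate and adding the results gives the bound $dC/a^2$.

(ii) Let $\mu^*$ be an interior point of $M$, let $\theta^*=\theta(\mu^*)$, and let $e_1$ be the first unit vector. For small $a>0$ and $t\in[0,1]$, the mean $\mu^*+ate_1$ lies in $M$. Let $Q_t$ be the corresponding distribution of one observation, and let $h=\theta(\mu^*+ate_1)-\theta^*$. The smoothness of $\theta(\cdot)$ and $\psi$ gives
\[
\log\EE_{Q_0}\Big[\Big(\frac{dQ_t}{dQ_0}\Big)^2\Big]=\psi(\theta^*+2h)-2\psi(\theta^*+h)+\psi(\theta^*)=O(\|h\|^2)=O(a^2t^2)
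\]
as $a\to0$, uniformly in $t\in[0,1]$. Fix $a$ so small that the left side is at most $t^2$. By independence and Cauchy--Schwarz, the family $(Q_t)$ satisfies \eqref{eq:cs} with $t$ in place of $\mu$. Section~\ref{sec:lower} thus applies to the estimator $\hat t_n=e_1^T(\hat\mu_n-\mu^*)/a$ of $t$. Since $\|\hat\mu_n-(\mu^*+ate_1)\|^2\ge a^2(\hat t_n-t)^2$, the claim holds with $c=a^2/16$.

Finally, let $M$ be compact. For small $\delta$, the closed $\sqrt\delta$-neighbourhood of $\theta(M)$ is a compact subset of $\Theta$, on which the operator norm of $\nabla^2\psi$ is bounded by some $\sigma$. With $\theta=\theta(\mu)$, the logarithm of the left side of \eqref{eq:subexp} equals $\psi(\theta+\eta)-\psi(\theta)-\eta^T\nabla\psi(\theta)$. By Taylor's theorem this is at most $\sigma\|\eta\|^2/2$, so \eqref{eq:subexp} holds. \qed

\end{document}
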